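\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Teo}[Lem]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Exa}{Example}

\newcommand{\cod}{\operatorname{cod}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\D}{{\bf D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Codimension and adjacency of planar curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If all germs of an equisingularity type $\cD'$ of planar curve
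singularities deform to another type $\cD$, then $\cD$ has smaller
codimension than $\cD'$. We prove that asymptotically there is no other
obstruction: $\cD'$ is adjacent to $\cD$ as soon as
$\cod\cD\le(1-\eps)\cod\cD'$, provided that the mean multiplicity in the
Enriques diagram of $\cD'$ exceeds an explicit bound depending only on
$\eps$ and on the multiplicity of $\cD$. The two diagrams may have any
shape. We also obtain a numerical sufficient condition and a numerical
necessary condition which decide, up to absolute constants, whether an
arbitrary type is adjacent to that of $y^a+x^b$.
\end{abstract}

\section*{Introduction}

Let $\cD$ and $\cD'$ be equisingularity classes, or \emph{types}, of
singular reduced germs of complex plane curves. As in \cite{AR05}, we
call $\cD'$ \emph{adjacent} to $\cD$, and write $\cD'\to\cD$, if
\emph{each} germ of type $\cD'$ has arbitrarily small deformations with
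a singular point of type $\cD$. The problem of deciding when this
happens goes back to Arnold's classification \cite{Arn76}. It is
understood near the beginning of his lists (see \cite{Sie77},
\cite{Bsk79}), and much less is known beyond them, even for the germs
$y^a+x^b$ (see \cite[section 2]{Fel16}).

Alberich-Carrami\~nana and Ro\'e \cite{AR05} determined, in terms of
Enriques diagrams, the adjacencies realized by linear deformations. They
also gave conditions for the remaining ones which involve specializations
of clusters. A valuative approach is developed in \cite{FPP17}. Linear
deformations do not reach far: an ordinary $d$-fold point has codimension
about $d^2/2$, but it is linearly adjacent to $A_{2k-1}$ only for $k<d$.
For ordinary points one can do better with projective methods. The
vanishing theorems of \cite{GLS98}, \cite{Roe01} and \cite{Shu04} imply,
by rescaling, that the $d$-fold point is adjacent to all types whose
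Milnor number is at most a fixed fraction of $d^2$. Its deformations to
$A_k$ were studied in \cite{GN83} and \cite{GN00}. To our knowledge,
no numerical sufficient condition of the right order of magnitude was
available for an arbitrary $\cD'$.

The simplest necessary condition for $\cD'\to\cD$, with $\cD\ne\cD'$, is
the inequality of codimensions $\cod\cD<\cod\cD'$. We shall show that in
a wide range it is asymptotically sufficient. Let $m$ be the multiplicity
of $\cD$. Define the \emph{mean multiplicity} of a type, whose Enriques
diagram has multiplicities $\nu_p$, as
$\bar\nu=\sum\nu_p^2/\sum\nu_p$. Our main result, theorem \ref{main},
says that for every integer $h\ge12$,
$$
\cod\cD\le\left(1-\frac9h\right)\cod\cD'
\quad\Longrightarrow\quad \cD'\to\cD,
$$
provided that $\bar\nu(\cD')\ge2h^4m^2$. If $\bar\nu(\cD)\ge h$, it is
enough to assume $\bar\nu(\cD')\ge hm$. Thus, in this range and outside
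a window of relative width $9/h$, adjacency depends only on the two
codimensions, and not on Puiseux exponents, numbers of branches or
proximities. Theorems \ref{suf1} and \ref{suf2} are explicit sufficient
conditions which make sense for all pairs of types. Proposition \ref{nec}
is a necessary condition of the same kind.

The proof goes through the types $y^M+x^{nM}$. In section
\ref{sec:hilb} we deform any $\cD'$ to one of them, using Brian\c con's
irreducibility theorem and the Brian\c con--Skoda theorem. In section
\ref{sec:gen} we reach $\cD$ by means of a cluster in general position.
This uses the differentiation argument of Ein--Lazarsfeld \cite{EL93}
and Xu \cite{Xu94}; a version of it for infinitely near points, with a
loss of a factor 2, is due to Shustin \cite{Shu04}. When $\cD$ has many
points of small multiplicity, a general cluster imposes too many
conditions, and the cluster has to depend on the germ being deformed.
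This non-linear problem is solved in section \ref{sec:spec}. The
induction there is inspired by the Horace method of \cite{Hir85} and
\cite{AH00}. For projective curves with many singular points of
\emph{fixed} types, existence results with the expected number of
conditions are known in several cases (see \cite{SW04}, \cite{GS20}).
Here all the conditions are concentrated at a single point.

We use the language of \cite{Cas00} and \cite{AR05}. Put
$R=\C[[x,y]]$ and $\m=(x,y)$. Let $K$ be a cluster of points equal or
infinitely near to the origin $O$, and let $\pi$ be the blowing up of its
points. We write $E_p$ and $\tilde E_p$ for the total and the strict
transform of the exceptional curve of $p$. A system of multiplicities
$\nu$ determines a divisor $\sum\nu_pE_p=\sum v_p\tilde E_p$, whose
coefficients are the \emph{values}
$$v_p=\nu_p+\sum_{p\text{ prox.\ to }q}v_q,$$
and a complete ideal $H_{K,\nu}=\pi_*\cO(-\sum\nu_pE_p)$ of $R$. The
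system is \emph{consistent} if
$\nu_p\ge\sum_{q\text{ prox.\ to }p}\nu_q$ for all $p$, that is, if the
divisor has non-positive intersection with every $\tilde E_p$.

A type $\cD=(\D,\nu)$ is given by the Enriques diagram $\D$ of the
cluster of singular points of any of its germs, weighted with their
multiplicities $\nu_p\ge1$. Throughout, $\cD'=(\D',\nu')$. Counting the
root as a free vertex, the codimension is (see \cite{KP99})
$$
\cod\cD=\sum_{p\in\D}\frac{\nu_p(\nu_p+1)}2-\#\{\text{free vertices}\}-1 .
$$
For a real number $t$ we put
$$Q_t(\cD')=\sum_{q:\ \nu'_q\ge t}(\nu'_q)^2 .$$

We give $R$ the topology of coefficientwise convergence, and denote by
$\overline\cD$ the closure of the set of equations of germs of type
$\cD$. For large $N$ these equations form an irreducible constructible
subset of $R/\m^N$, of codimension $\cod\cD+2$. By finite determinacy
and curve selection, a reduced germ belongs to $\overline\cD$ if and only
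if it has a one-parameter deformation of type $\cD$. So $\cD'\to\cD$
means $\overline{\cD'}\subset\overline\cD$. In particular adjacency is
transitive, and it implies $\cod\cD<\cod\cD'$ unless $\cD=\cD'$. We shall
use without comment the following facts:
\begin{enumerate}
\item $\overline\cD$ is invariant under changes of coordinates.
\item If $f\in\overline\cD$ and $g\in R$, then $gf\in\overline\cD$,
  because $g$ is a limit of units.
\item $H_{K,\nu}\subset\overline\cD$ for every cluster $K$ with diagram
  $\D$, because the general member of $H_{K,\nu}$ has type $\cD$
  \cite[4.2.7]{Cas00}.
\end{enumerate}

\section{Adjacency via punctual Hilbert schemes}
\label{sec:hilb}

For $2\le a\le b$, let $\cT(a,b)$ be the type of $y^a+x^b$, and let
$I_{a,b}$ be the ideal generated by the monomials $x^iy^j$ with
$i/b+j/a\ge1$. The singular points of a germ of this type are free
points on a smooth curve, followed by satellite points. Taking that
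curve as $y=0$, the equation of the germ belongs to $I_{a,b}$.
Conversely, the general member of $I_{a,b}$ has type $\cT(a,b)$. Hence
$\cT(a,b)\to\cD$ if and only if $I_{a,b}\subset\overline\cD$. Note that
$I_{M,nM}=(y,x^n)^M$.

We need two classical theorems. The first, due to Brian\c con
\cite{Bri77}, says that every ideal of colength $n$ in $R$ is a limit, in
the Grassmannian of subspaces of $R/\m^n$, of ideals which equal
$(y,x^n)$ in suitable coordinates. The second is the Brian\c con--Skoda
theorem \cite{LS81}: if an ideal $J\subset R$ has two generators, then the
integral closure of $J^{M+1}$ is contained in $J^M$.

\begin{Pro}
\label{chain}
Let $\cD'$ be a type, let $M\ge2$ be an integer, and put
$$n=\sum_{q\in\D'}\left\lfloor\frac{\nu'_q}{M+1}\right\rfloor^2 .$$
If $n>0$, then $\cD'\to\cT(M,nM)$.
\end{Pro}

\begin{proof}
Let $f$ be of type $\cD'$, with cluster of singular points $K'$. The
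system $\lambda_q=\lfloor\nu'_q/(M+1)\rfloor$ is consistent, because
$\nu'$ is consistent and the integral part is superadditive. Therefore
$I=H_{K',\lambda}$ generates $\cO(-\sum\lambda_qE_q)$ on the blown up
surface. So $I$ has multiplicity $\sum\lambda_q^2=n$, and the integral
closure of $I^{M+1}$ is $H_{K',(M+1)\lambda}$. This ideal contains $f$,
as $(M+1)\lambda\le\nu'$.

Two general elements of $I$ generate a reduction $J=(g_1,g_2)$ of $I$,
which has colength $n$. By the Brian\c con--Skoda theorem,
$f=\sum_i a_ig_1^ig_2^{M-i}$ with $a_i\in R$. Write $J=\lim J_k$ as in
Brian\c con's theorem. All these ideals contain $\m^n$, so there are
$g_{1,k},g_{2,k}\in J_k$ converging to $g_1,g_2$. Then $f$ is the limit
of the elements $\sum_ia_ig_{1,k}^ig_{2,k}^{M-i}$ of
$J_k^M\subset\overline{\cT(M,nM)}$.
\end{proof}

If $M$ is large and most of $\sum(\nu'_q)^2$ comes from multiplicities
much larger than $M$, both types have codimension close to
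$\frac12\sum(\nu'_q)^2$. So little is lost in this deformation, and it
remains to deform $\cT(M,nM)$ to $\cD$.

\section{Adjacency via general clusters}
\label{sec:gen}

In this section $\cD$ is a type of multiplicity $m$, and
$$l=m\left(1+\frac1{\min_p\nu_p}\right)\le2m .$$
The system $\nu+1$ need not be consistent, so we first replace it by one
that is.

\begin{Lem}
\label{unload}
There is a consistent system of rational multiplicities $\lambda$ on
$\D$ such that $\sum\lambda_pE_p\ge\sum(\nu_p+1)E_p$,
$0\le\lambda_p\le l$ for all $p$, and
$\sum\lambda_p^2\le\sum(\nu_p+1)^2$.
\end{Lem}

\begin{proof}
This is a relative Zariski decomposition. Put $Z=\sum(\nu_p+1)E_p$. The
consistent real exceptional divisors $\Lambda\ge Z$ form a rational
polyhedron. It contains $(l/m)\sum\nu_pE_p$ and is stable under taking
minima. So it has a least element $\Lambda=\sum\lambda_pE_p$, which is
rational. Comparing coefficients of $\tilde E_O$ gives $\lambda_O\le l$,
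and consistency gives $0\le\lambda_p\le\lambda_O$.

If $\tilde E_p$ occurs in $\Lambda-Z$, then $\Lambda\cdot\tilde E_p=0$;
otherwise $\Lambda-\eps\tilde E_p$ would lie in the polyhedron for small
$\eps>0$. Hence $\Lambda\cdot(\Lambda-Z)=0$, that is,
$\sum\lambda_p^2=\sum\lambda_p(\nu_p+1)$. The Cauchy--Schwarz inequality
ends the proof.
\end{proof}

Give $x$ and $y$ coprime positive weights $\alpha\le\beta$. Degrees in
this section are weighted, and we regard $\C^2$ as an open subset of
$X=\mathbb P(1,\alpha,\beta)$. Let $H$ be the curve at infinity. Then
$H^2=1/(\alpha\beta)$, $K_X\sim-(1+\alpha+\beta)H$, and the sections of
$eH$ are the polynomials of degree at most $e$.

\begin{Lem}
\label{xu}
There is a cluster $K$ with origin $O$ and diagram $\D$ with the
following property. If $\Gamma\subset X$ is an irreducible curve through
$O$, with effective multiplicities $\gamma_p$ at the points of $K$, then
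for some $p_0\in K$ on $\Gamma$,
$$\Gamma^2\ge\sum_{p\in K}\gamma_p^2-\gamma_{p_0}.$$
\end{Lem}

\begin{proof}
The ordered clusters in $\C^2$ with diagram $\D$ and arbitrary origin
form an irreducible variety \cite{Roe04}. For each $e$ and $\gamma$,
consider the clusters at which some irreducible polynomial of degree $e$
has effective multiplicities $\gamma$. They form a constructible subset
$\Sigma_{e,\gamma}$. There are countably many such subsets, so we can
choose $K$ in the Zariski interior of all those that contain it. After a
translation its origin is $O$.

Let $\Gamma$ have degree $e$. Choose a free point $p_0\in K$ on $\Gamma$
such that no other free point of $K$ on $\Gamma$ is infinitely near to it.
Let $K_1$ consist of the points of $K$ which are neither equal nor
infinitely near to $p_0$, and blow up $K_1$. Take coordinates $(u,v)$
centred at $p_0$ in an affine chart, with the exceptional divisor given
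near $p_0$ by $u=0$; if $p_0=O$, take $(u,v)=(x,y)$. Keep $K_1$ fixed and
move the other points of $K$ by $v\mapsto v+t$. This gives clusters
$K(t)$, which belong to $\Sigma_{e,\gamma}$ for general $t$. So on some
disc of values of $t$ there is a holomorphic family of irreducible
polynomials $F_t$, of degree $e$, with multiplicities $\gamma$ at $K(t)$.

If the curve $F_t=0$ does not move, it goes through infinitely many
positions of $p_0$. Then $p_0=O$, the curve is a line, and the right hand
side of the inequality is zero. Otherwise fix $t$ such that
$\dot F=\partial F_t/\partial t$ is not a scalar multiple of $F_t$. Since
$\deg\dot F\le e$, the two polynomials are coprime, and B\'ezout's theorem
on $X$ gives $(F_t\cdot\dot F)\le\Gamma^2$ for their total intersection
number in $\C^2$.

Write $F_t=u^k\phi_t(u,v-t)$, where $\phi_t$ defines the strict
transform and $k$ does not depend on $t$. Then $\dot F=u^k\psi(u,v-t)$,
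where $\psi=\partial_t\phi_t-\partial_v\phi_t$. As all the $F_t$ belong
to the linear space $H_{K_1,\gamma}$, so does $\dot F$. Therefore
$$
\Gamma^2\ge\sum_{p\in K_1}\gamma_p^2+(\phi_t\cdot\psi)_0 .
$$
Let $K_2$ be the cluster, with origin $p_0$, of the points of
$K\setminus K_1$ on $\Gamma$. Its points other than $p_0$ are satellites
in $K$. So the valuations defined by the points of $K_2$ are monomial in
$(u,v)$, and give $u$ at least the weight of $v$. It follows that
$H_{K_2,\gamma}$ is stable under $\ell\,\partial_v$ for every linear form
$\ell$ in $u,v$. This ideal contains all the $\phi_t$, hence it contains
$\ell\psi$. For general $\ell$, Noether's formula now gives
$$
\gamma_{p_0}+(\phi_t\cdot\psi)_0=(\phi_t\cdot\ell\psi)_0
\ge\sum_{p\in K_2}\gamma_p^2 ,
$$
and the claim follows.
\end{proof}

\begin{Pro}
\label{qh}
Let $2\le a\le b$. If $l\le a+1$ and
$$\sum_{p\in\D}(\nu_p+1)^2+3l^2\le\frac{(ab+a+b)^2}{ab},$$
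then $\cT(a,b)\to\cD$.
\end{Pro}

\begin{proof}
Take $(\alpha,\beta,d)=(a,b,ab)/\gcd(a,b)$ and $L=(d+\alpha+\beta)H$.
Then $L^2$ is the right hand side of the hypothesis. Let $\lambda$ and $K$
be as in the lemmas, let $\pi:Y\to X$ be the blowing up of $K$, and put
$\Lambda=\sum\lambda_pE_p$ and $|\lambda|^2=\sum\lambda_p^2$. Thus
$|\lambda|^2+3l^2\le L^2$.

We claim that $\pi^*L-\Lambda$ is nef. It is non-negative on the
exceptional curves by consistency, and on the curves that miss $O$. Let
$\Gamma$ be as in lemma \ref{xu} and put $\sigma=\Gamma^2$, so that
$(L\cdot\Gamma)^2=L^2\sigma$. We have to show that
$\sum\lambda_p\gamma_p\le L\cdot\Gamma$. If $\gamma_{p_0}\ge2$, the lemma
gives $\frac12\gamma_{p_0}^2+\sum_{p\ne p_0}\gamma_p^2\le\sigma$, and by
Cauchy--Schwarz
$$
\Big(\sum\lambda_p\gamma_p\Big)^2\le(|\lambda|^2+l^2)\sigma\le L^2\sigma .
$$
If $\gamma_{p_0}=1$, then $\sum_{p\ne p_0}\gamma_p^2\le\sigma$. So
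$z=\sum_{p\ne p_0}\lambda_p\gamma_p$ satisfies $z\le l\sigma$ and
$z^2\le|\lambda|^2\sigma$. When $\sigma\ge1$ we obtain
$(l+z)^2\le(3l^2+|\lambda|^2)\sigma\le L^2\sigma$. When $\sigma<1$, we
have $z=0$, and the degree of $\Gamma$ is less than $\beta$. Then $\Gamma$
is the line $x=0$, and $L\cdot\Gamma>a+1\ge l$. This proves the claim.
Moreover $\pi^*L-\Lambda$ is big, since its square is positive.

The pair $(Y,\Delta)$ with $\Delta=\Lambda-\lfloor\Lambda\rfloor$ is
Kawamata log terminal. The integral $\mathbb Q$-Cartier divisor
$B=(d-1)\pi^*H+\sum E_p-\lfloor\Lambda\rfloor$ satisfies
$B-K_Y-\Delta\equiv\pi^*L-\Lambda$, which is nef and big. By the
Kawamata--Viehweg theorem \cite[1-2-5, 1-2-6]{KMM87}, $H^1(Y,\cO(B))=0$.
Hence $H^1(X,\cJ\otimes\cO((d-1)H))=0$, where
$\cJ=\pi_*\cO(\sum E_p-\lfloor\Lambda\rfloor)$. By lemma \ref{unload},
$\cJ\subset H_{K,\nu}$ at $O$. So the polynomials of degree less than $d$
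map onto $R/H_{K,\nu}$.

Now let $f\in I_{a,b}$. Each coefficient of
$f^t=t^{-d}f(t^\alpha x,t^\beta y)$ is bounded as $t\to0$. So there is a
bounded family of polynomials $P_t$, of degree less than $d$, with
$f^t+P_t\in H_{K,\nu}\subset\overline\cD$. Then
$f+t^dP_t(t^{-\alpha}x,t^{-\beta}y)$ belongs to $\overline\cD$ and tends
to $f$.
\end{proof}

\begin{Teo}
\label{suf1}
Let $\cD$ and $\cD'$ be types, and let $m$ be the multiplicity of $\cD$.
If for some integer $B\ge2m$
$$
\sum_{p\in\D}(\nu_p+1)^2+12m^2\le
B^2\sum_{q\in\D'}\left\lfloor\frac{\nu'_q}B\right\rfloor^2,
$$
then $\cD'\to\cD$.
\end{Teo}

\begin{proof}
Write the right hand side as $nB^2$, and put $a=B-1$, $b=na$. By
proposition \ref{chain}, $\cD'\to\cT(a,b)$. We have $l\le2m\le a+1$ and
$(ab+a+b)^2/(ab)\ge nB^2$, so proposition \ref{qh} gives
$\cT(a,b)\to\cD$.
\end{proof}

\begin{Rem}
If $m<a$ and $\sum\nu_p^2+3m^2<ab$, proposition \ref{qh} shows that
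$\cT(ka,kb)$ is adjacent to $(\D,k\nu)$ for all large $k$. Conversely,
this conclusion implies $m\le a$ and $\sum\nu_p^2\le ab$, by
semicontinuity of the multiplicity and the codimension.
\end{Rem}

\section{Adjacency via special clusters}
\label{sec:spec}

The sum $\sum(\nu_p+1)^2$ is close to $2\cod\cD$ only when the mean
multiplicity of $\cD$ is large; for $A_k$ it is about $9k/2$. In this
section we replace it by $2\cod\cD$ for every $\cD$.

We first reduce to types with smooth branches. Let $m\ge2$, and let
$c=(c_1,\dots,c_{m-1})$ be a sequence of non-negative numbers. Put
$$
c_{ij}=c_{ji}=\min(c_i,\dots,c_{j-1})\quad(1\le i<j\le m),\qquad
w(c)=\sum_{i<j}c_{ij}+\sum_ic_i .
$$
The function $w$ is non-decreasing in each variable and homogeneous of
degree one. We write $c+k$ for the sequence $(c_i+k)$.

If the $c_i$ are positive integers, let $\cS(c)$ be the type of a union
of $m$ smooth branches with intersection numbers $c_{ij}$. If
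$\varphi_i\in x\C[[x]]$ and $\ord(\varphi_i-\varphi_{i+1})\ge c_i$, then
\begin{equation}
\label{split}
\prod_{i=1}^m(y-\varphi_i)\in\overline{\cS(c)},
\end{equation}
as one sees by adding $\eps\sum_{k\ge i}x^{c_k}$ to $\varphi_i$. All
vertices of $\cS(c)$ are free, and the branches through any of them have
consecutive indices. Hence $\sum\binom{\nu_p}2=\sum_{i<j}c_{ij}$ and
$\sum(\nu_p-1)=\sum c_i$, which gives
$$\cod\cS(c)=w(c)-1 .$$

\begin{Lem}
\label{sandwich}
For every type $\cD$ of multiplicity $m$ there is a sequence $c$ of $m-1$
positive integers such that $\cS(c+2)\to\cD\to\cS(c)$. In particular,
$w(c)\le\cod\cD+1$.
\end{Lem}

\begin{proof}
In suitable coordinates and up to a unit, a germ of type $\cD$ is
$f=\prod_{i=1}^m(y-\rho_i)$ with $\rho_i\in x\C[[x^{1/e}]]$. Put
$\gamma_{ij}=\ord(\rho_i-\rho_j)$. Let $\zeta$ be a primitive $e$-th root
of unity, and let $\sigma$ be the permutation such that
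$x^{1/e}\mapsto\zeta x^{1/e}$ sends $\rho_i$ to $\rho_{\sigma(i)}$. The
numbers $\gamma_{ij}$ are $\sigma$-invariant, and up to renumbering they
depend only on $\cD$. Conversely, together with $\sigma$ they determine
the characteristic exponents and the intersection numbers of the
branches, hence the type. Since $\ord$ is ultrametric, we can number the
roots so that $\gamma_{ij}=\min_{i\le k<j}\gamma_{k,k+1}$ for $i<j$. We
take $c_i=\lfloor\gamma_{i,i+1}\rfloor$, so that
$c_{ij}=\lfloor\gamma_{ij}\rfloor$.

Write $\rho_i=\sum_{k=0}^{e-1}x^{k/e}\rho_{i,k}$ with
$\rho_{i,k}\in x\C[[x]]$. Then $\rho_{\sigma(i),k}=\zeta^k\rho_{i,k}$ and
$\ord(\rho_{i,k}-\rho_{i+1,k})\ge c_i$. The product
$\prod_i(y-\sum_k\theta^k\rho_{i,k})$ is invariant under
$\theta\mapsto\zeta\theta$, so it equals $\Phi(\theta^e)$ for a
polynomial $\Phi$ with coefficients in $R$. We have
$f=\Phi(x)=\lim_{t\to0}\Phi(x+t)$. For $t\ne0$, the series $x+t$ has an
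$e$-th root in $\C[[x]]$, so $\Phi(x+t)\in\overline{\cS(c)}$ by
\eqref{split}. This proves $\cD\to\cS(c)$.

A germ of type $\cS(c+2)$ can be written as $g=\prod_i(y-\varphi_i)$,
with $\varphi_1=0$ and $\ord(\varphi_i-\varphi_j)=c_{ij}+2$. For
$0\le k<e$ put
$$\varphi_{i,k}=\frac1e\sum_{j=0}^{e-1}\zeta^{kj}\varphi_{\sigma^j(i)}
\in x^3\C[[x]] .$$
Then $\varphi_i=\sum_k\varphi_{i,k}$,
$\varphi_{\sigma(i),k}=\zeta^{-k}\varphi_{i,k}$ and
$\ord(\varphi_{i,k}-\varphi_{j,k})\ge c_{ij}+2$. As before,
$\prod_i(y-\sum_k\theta^k\varphi_{i,k})=\Phi(\theta^e)$ for a polynomial
$\Phi$, and now $g=\Phi(1)$. Each term in the coefficient of
$\theta^{ej}$ involves at least $j$ of the $\varphi_{i,k}$, so this
coefficient is divisible by $x^j$. Therefore $g_t=\Phi(1+t/x)$ belongs to
$R[t]$, and $g_0=g$.

For $t\ne0$, the roots of $g_t$ are $\eta_i=\sum_k\theta^k\varphi_{i,k}$
with $\theta=x^{-1/e}(x+t)^{1/e}$. The substitution
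$x^{1/e}\mapsto\zeta x^{1/e}$ sends $\eta_i$ to $\eta_{\sigma(i)}$.
Moreover $\ord\eta_i>2$ and $\ord(\eta_i-\eta_j)>c_{ij}+1>\gamma_{ij}$.
So $\prod_i(y-\eta_i-\eps\rho_i)$ belongs to $R$ and has type $\cD$ for
every $\eps\ne0$. Hence $g_t\in\overline\cD$, and $g\in\overline\cD$.
\end{proof}

The next lemma assembles $r$ copies of a configuration of branches into a
single copy with $r$ times the contact.

\begin{Lem}
\label{fold}
Let $c$ be a sequence of $m-1$ positive integers. Let
$\varphi_i^j\in x\C[[x]]$, for $1\le i\le m$ and $1\le j\le r$, satisfy
$\ord(\varphi^j_i-\varphi^j_{i+1})\ge c_i$. Then
$\prod_{i,j}(y-\varphi^j_i)\in\overline{\cS(rc)}$.
\end{Lem}

\begin{proof}
Put $g_i=\prod_j(y-\varphi_i^j)$. Then $g_i(0,y)=y^r$, and $x^{c_i}$
divides $g_{i+1}-g_i$. For all but finitely many $t$, each $g_i+tx$ is a
unit times $x-\xi_i(y)$, where $\ord_y\xi_i=r$. Substituting $x=\xi_i(y)$
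in
$$g_{i+1}+tx=(g_i+tx)+(g_{i+1}-g_i)$$
we find $\ord_y(\xi_i-\xi_{i+1})\ge rc_i$. By \eqref{split}, with $x$ and
$y$ exchanged, $\prod_i(g_i+tx)\in\overline{\cS(rc)}$. Let $t$ tend to 0.
\end{proof}

We now produce the copies. The idea is to multiply repeatedly by a fixed
rational curve with $s$ sheets over the $x$-axis, perturbing the product
after each multiplication. Fix integers $n\ge1$, $s\ge2$ and $k_0\ge1$,
and put $M=sk_0$. Let $\beta$ run over the $s$-th roots of unity, and
suppose given non-negative integers $c^\beta_1,\dots,c^\beta_{k_0}$. Put
$$
\tau_k^\beta=c_k^\beta+\sum_{i<k}\min(c_i^\beta,\dots,c_{k-1}^\beta).
$$
Let $Z$ be the set of all products
$\prod_\beta\prod_{k=1}^{k_0}(y-\varphi_k^\beta)$, where
$\varphi_k^\beta\in\C[[x]]$ and
$\ord(\varphi^\beta_k-\varphi^\beta_{k+1})\ge c_k^\beta$ for $k<k_0$.

\begin{Lem}
\label{horace}
Assume that $\sum_\beta\tau_k^\beta\le ns^2(k-1)$ for $1\le k\le k_0$.
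Then every polynomial
$$F=y^M+\sum_{j<M}x^{n(M-j)}a_j(x)y^j,\qquad a_j\in\C[[x]],$$
belongs to the closure of $Z$.
\end{Lem}

\begin{proof}
It suffices to work over $A=\C[x]/(x^N)$, for an arbitrary $N$ greater
than $nM$ and than all the $\tau_k^\beta$. Let $W_k\subset A[y]$ be the
space of polynomials of degree less than $sk$ in $y$. Let
$V_k\subset W_k$ be the $\C$-span of the $x^iy^j$ with $i+nj<nsk$. Put
$$
G=y^s-1-x=\prod_\beta(y-\ell^\beta),\qquad\ell^\beta=\beta(1+x)^{1/s}.
$$
Then $GV_{k-1}\subset V_k$ and $Gy^{s(k-1)}\in y^{sk}+V_k$.

The space $V_k$ contains the $x^iy^j$ with $i\le ns(k-1)$ and $j<s$. On
the curve $G=0$ these become the polynomials $(y^s-1)^iy^j$, which span
all polynomials in $y$ of degree less than $ns^2(k-1)+s$. As $x$ is a
local parameter of this curve at each point $y=\beta$, Hermite
interpolation and the hypothesis show that
\begin{equation}
\label{hermite}
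V_k\longrightarrow\prod_\beta A/(x^{\tau_k^\beta+1}),\qquad
P\longmapsto\big(P(\ell^\beta)\big)_\beta,\qquad\text{is onto.}
\end{equation}

Let $U_k=\prod_\beta\prod_{i\le k}x^{c_i^\beta}A$. For
$u=(u_i^\beta)\in U_k$ put
$$
\varphi_i^\beta=\ell^\beta+u_i^\beta+\dots+u_k^\beta,\qquad
F_k(u)=\prod_\beta\prod_{i\le k}(y-\varphi_i^\beta).
$$
Let $\Psi_k:U_k\to W_k/V_k$ send $u$ to the class of $F_k(u)-y^{sk}$. We
prove by induction on $k\le k_0$ that there is $u\in U_k$ such that:
\begin{enumerate}
\item[(i)] $\Psi_k(u)=0$;
\item[(ii)] the differential of $\Psi_k$ at $u$ is onto;
\item[(iii)] for $i\le k$, one has
$\ord(\varphi_i^\beta-\ell^\beta)=\min(c_i^\beta,\dots,c_k^\beta)$, and
$\varphi_i^\beta-\ell^{\beta'}$ is a unit for $\beta'\ne\beta$.
\end{enumerate}
For $k=0$ there is nothing to prove. Let $u'\in U_{k-1}$ have these
properties, and put $F'=F_{k-1}(u')$. Since
$F_k(\,\cdot\,,0)=GF_{k-1}(\,\cdot\,)$, the point $(u',0)\in U_k$
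satisfies (i). The differential of $F_k$ at this point has the form
$$dF_k(v',v)=G\,dF_{k-1}(v')+dF_k(0,v),$$
where $v'\in U_{k-1}$ and $v=(v^\beta)\in\prod_\beta x^{c_k^\beta}A$.
When $dF_k(0,v)$ is expanded by the product rule and evaluated at
$y=\ell^\beta$, only one term survives:
\begin{equation}
\label{trace}
dF_k(0,v)(\ell^\beta)=-v^\beta\,G_y(\ell^\beta)\,F'(\ell^\beta).
\end{equation}
Here $G_y(\ell^\beta)$ is a unit, and by (iii) the order of
$F'(\ell^\beta)$ is exactly $\tau_k^\beta-c_k^\beta$.

Let $P\in W_k$ satisfy $\ord P(\ell^\beta)\ge\tau_k^\beta$ for all
$\beta$. By \eqref{trace} there is $v$ such that $P-dF_k(0,v)$ vanishes
at all the $\ell^\beta$. Their differences are units, so this polynomial
belongs to $GW_{k-1}$. By (ii) for $u'$ there is $v'$ such that
\begin{equation}
\label{solve}
P-dF_k(v',v)\in GV_{k-1}\subset V_k .
\end{equation}
By \eqref{hermite}, every class in $W_k/V_k$ is represented by such a
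$P$. So $(u',0)$ satisfies (ii), and $\Psi_k^{-1}(0)$ is smooth at this
point.

To obtain (iii), use \eqref{hermite} to choose $P\in V_k$ with
$\ord P(\ell^\beta)=\tau_k^\beta$ for all $\beta$. The vector $(v',v)$ of
\eqref{solve} is then tangent to $\Psi_k^{-1}(0)$, and
$\ord v^\beta=c_k^\beta$ by \eqref{trace}. Let $u(\eps)$ be an arc in
$\Psi_k^{-1}(0)$ through $(u',0)$ with this tangent. For small
$\eps\ne0$, the element $u_k^\beta(\eps)$ has order exactly $c_k^\beta$,
and it tends to zero with $\eps$. For $i<k$, the sum
$u_i^\beta(\eps)+\dots+u_{k-1}^\beta(\eps)$ has order exactly
$\min(c_i^\beta,\dots,c_{k-1}^\beta)$, and its leading coefficient stays
away from zero. So there is no cancellation, and the first part of (iii)
holds at $u(\eps)$. The second part and (ii) are open conditions which
hold at $(u',0)$. This completes the induction.

Take $k=k_0$. By the implicit function theorem there is a neighbourhood
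$\Omega$ of $y^M$ in $y^M+W_{k_0}$ with the following property: each
element of $\Omega$ can be moved into $F_{k_0}(U_{k_0})$ by adding an
element of a fixed bounded subset of $V_{k_0}$. Fix $\eps\ne0$ so small
that
$$
F^t=t^{-nM}F(\eps tx,t^ny)=y^M+\sum_{j<M}(\eps x)^{n(M-j)}a_j(\eps tx)y^j
$$
lies in $\Omega$ for $0<|t|\le1$. We get a bounded family
$P_t\in V_{k_0}$ such that $F^t+P_t$ belongs to $Z$ modulo $x^N$. The set
$Z$ is preserved when the variables are rescaled and the result is made
monic. So
$$F+t^{nM}P_t\big(x/(\eps t),\,y/t^n\big)$$
also belongs to $Z$ modulo $x^N$. It tends to $F$ as $t\to0$, because the
monomials of $P_t$ satisfy $i+nj<nM$.
\end{proof}

To use the lemma efficiently, we repeat one pattern of contacts on the
different sheets, with shifts that make $\sum_\beta\tau_k^\beta$ grow
almost linearly in $k$.

\begin{Pro}
\label{special}
Let $\cD$ be a type of multiplicity $m$, let $h\ge2$ and $n\ge1$ be
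integers, and put $M=m^2h(h+1)$. If
$$\cod\cD+m^2\le\tfrac12\,n\,m^4h^3(h-1),$$
then $\cT(M,(n+1)M)\to\cD$.
\end{Pro}

\begin{proof}
Let $c$ be as in lemma \ref{sandwich}. Put $r=mh(h-1)/2$ and
$b_i=\lfloor(c_i+1)/r\rfloor$. Then $r(b_i+1)\ge c_i+2$, so
$\cS(r(b+1))\to\cD$. Since
$w(c+1)=w(c)+m(m+1)/2-1\le\cod\cD+m^2$, we also have
$$w(b)\le w(c+1)/r\le nm^3h^2 .$$

Take $s=mh$ and $k_0=m(h+1)$. Label the $s$ roots of unity by the pairs
$(j,i)$ with $1\le j\le h$ and $0\le i<m$. Define the sequence
$c^{(j,i)}$, of length $k_0$, as $jm+i$ zeros, followed by $h-j$ copies
of the word $(b_1,\dots,b_{m-1},0)$, followed by $m-i$ zeros. In all
there are $m\sum_j(h-j)=r$ words.

Each word ends with a zero and is preceded by a zero. So
$\tau_k^{(j,i)}$ vanishes at positions outside the words, and at the
$e$-th letter of a word it equals
$$\tau_e=b_e+\sum_{e'<e}\min(b_{e'},\dots,b_{e-1}),\qquad\text{where }b_m=0.$$
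These numbers satisfy $\tau_1+\dots+\tau_m=w(b)$. For fixed $k$ and $j$,
no two of the $m$ sequences $c^{(j,i)}$ are at the same letter of the
word at position $k$. None of them is inside a word unless $jm\le k-1$.
Hence
$$\sum_{j,i}\tau_k^{(j,i)}\le\frac{k-1}m\,w(b)\le ns^2(k-1),$$
and lemma \ref{horace} applies.

If $P\in Z$, the roots of $x^MP(x,y/x)$ are those of $P$ multiplied by
$x$. The $r$ words give $r$ disjoint groups of $m$ roots, with
consecutive contacts at least $b_1+1,\dots,b_{m-1}+1$. By lemma
\ref{fold}, $x^MP(x,y/x)$ is a multiple of an element of
$\overline{\cS(r(b+1))}$. So it belongs to $\overline\cD$.

Finally, let $f\in(y,x^{n+1})^M$. To prove that $f\in\overline\cD$, we may
assume that the coefficient of $y^M$ is not zero. Dividing by a unit, we
may then assume that $f$ is a Weierstrass polynomial of degree $M$. Then
$f=x^MF(x,y/x)$ with $F$ as in lemma \ref{horace}. Since $F$ is a limit
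of elements of $Z$, we get $f\in\overline\cD$.
\end{proof}

\begin{Teo}
\label{suf2}
Let $\cD$ and $\cD'$ be types, and let $m$ be the multiplicity of $\cD$.
If for some integer $h\ge7$
$$2\cod\cD\le\left(1-\frac6h\right)Q_{2h^3m^2}(\cD'),$$
then $\cD'\to\cD$.
\end{Teo}

\begin{proof}
Put $Q=Q_{2h^3m^2}(\cD')$, which is positive, and $M=m^2h(h+1)$. Since
$m\ge2$, we have $M+1\le m^2(h+\frac12)^2\le2h^2m^2$. So every
multiplicity counted in $Q$ is at least $h(M+1)$, and
$n'=\sum\lfloor\nu'_q/(M+1)\rfloor^2$ satisfies
$$
n'\ge h^2,\qquad n'\ge\Big(1-\frac1h\Big)^2\frac{Q}{m^4(h+\frac12)^4}.
$$
Put $\kappa=\frac12m^4h^3(h-1)\ge m^2$. As $n'-2\ge(1-1/h)n'$, we get
$$
(n'-2)\kappa\ge\Big(1-\frac1h\Big)^4\Big(1+\frac1{2h}\Big)^{-4}\frac Q2
\ge\Big(1-\frac6h\Big)\frac Q2\ge\cod\cD .
$$
So proposition \ref{special} applies with $n=n'-1$. Together with
proposition \ref{chain} it gives $\cD'\to\cT(M,n'M)\to\cD$.
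\end{proof}

\section{Asymptotic adjacency}

We can now compare the two sufficient conditions with the codimension of
$\cD'$.

\begin{Teo}
\label{main}
Let $\cD\ne\cD'$ be types, let $m$ be the multiplicity of $\cD$, and let
$h\ge12$ be an integer. Assume one of the following:
\begin{enumerate}
\item[(a)] $\bar\nu(\cD')\ge2h^4m^2$;
\item[(b)] $\bar\nu(\cD')\ge hm$ and $\bar\nu(\cD)\ge h$.
\end{enumerate}
Then $\cD'$ is adjacent to $\cD$ if $\cod\cD\le(1-9/h)\cod\cD'$, and it
is not adjacent to $\cD$ if $\cod\cD\ge\cod\cD'$.
\end{Teo}

\begin{proof}
The last assertion holds for all types. For the first, put
$S=\sum\nu'_q(\nu'_q+1)$. Then $S\ge2\cod\cD'$ and
$\sum\nu'_q\le S/\bar\nu(\cD')$.

Assume (a), and put $t=2h^3m^2$. Comparing term by term,
$$Q_t(\cD')\ge S-t\sum\nu'_q\ge(1-1/h)S.$$
Since $(1-6/h)(1-1/h)\ge1-9/h$, theorem \ref{suf2} applies.

Assume (b), and put $B=2m$. We have
$$B^2\lfloor\nu'_q/B\rfloor^2\ge(\nu_q')^2-2(B-1)\nu'_q
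\ge\nu'_q(\nu'_q+1)-4m\nu'_q .$$
Also $hm\le\bar\nu(\cD')\le\max\nu'_q$, so $12m^2\le12S/h^2\le S/h$.
Therefore
$$B^2\sum\lfloor\nu'_q/B\rfloor^2-12m^2\ge(1-5/h)S .$$
The number of free vertices of $\D$ is less than $\sum\nu_p$, so
$$2\cod\cD\ge\sum\nu_p(\nu_p-1)\ge(1-1/h)\sum\nu_p^2.$$
Moreover $\sum(\nu_p+1)^2\le\sum\nu_p^2+3\sum\nu_p\le(1+3/h)\sum\nu_p^2$.
It follows that
$$
\Big(1-\frac4h\Big)\sum(\nu_p+1)^2\le2\cod\cD\le\Big(1-\frac9h\Big)S
\le\Big(1-\frac4h\Big)\Big(1-\frac5h\Big)S ,
$$
and theorem \ref{suf1} applies.
\end{proof}

\begin{Exa}
Let $\cD'$ run through any sequence of types whose mean multiplicity
tends to infinity, and fix $m\ge2$. Since
$\cod\cT(m,mk)=k(m-1)(m+2)/2-1$, the largest $k$ such that $\cD'$ is
adjacent to the type of $y^m+x^{mk}$ satisfies
$$k\sim\frac{2\cod\cD'}{(m-1)(m+2)} .$$
Likewise, the largest $k$ with $\cD'\to A_k$, or with $\cD'\to D_k$, is
asymptotic to $\cod\cD'$. This applies to $\cD'=\cT(a,b)$ as
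$a\to\infty$, uniformly in $b\ge a$. Indeed, for this type
$\sum(\nu'_q)^2=ab$ and $\sum\nu'_q<a+b$, so $\bar\nu\ge a/2$ and
$\cod\cD'\sim ab/2$.
\end{Exa}

\begin{Exa}
In case (a) it matters that adjacency refers to all germs of type $\cD'$.
For $e\ge2$, the ordinary point $x^{3e}+y^{3e}$ has the deformation
$(x^e+ty)^3+y^{3e}$, of type $\cT(3,3e^2)$. The codimension of the latter
is $5e^2-1$, which is asymptotically $10/9$ times that of the ordinary
point. In case (b) special germs cannot do much better than general
ones. If a single germ of type $\cD'$ deforms to type $\cD$, the
semicontinuity of $\delta=\sum\binom{\nu_p}2$ gives
$$\cod\cD\le\frac{h+1}{h-1}\,\delta(\cD)\le\frac{h+1}{h-1}\,\delta(\cD')
\le\frac{h+1}{h-1}\cod\cD'.$$
\end{Exa}

Theorems \ref{suf1} and \ref{suf2} disregard the vertices of $\cD'$ of
small multiplicity. The following necessary condition shows that some
truncation of this kind cannot be avoided. It is a numerical form of the
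semicontinuity of multiplier ideals, closely related to that of the
spectrum \cite{Ste85}.

\begin{Pro}
\label{nec}
If some germ of type $\cD'$ belongs to $\overline\cD$, then for every
rational $t>1$,
$$
\sum_{p\in\D}\binom{\lfloor\nu_p/t\rfloor}2\le
\sum_{q\in\D'}\binom{\lceil\nu'_q/t\rceil}2 .
$$
\end{Pro}

\begin{proof}
For a reduced germ $g$, let $\ell(g)$ be the colength of the multiplier
ideal $\cJ(g^{1/t})$. Take a family of polynomials over a smooth curve,
with special member $f$ of type $\cD'$ and general member $g$ of type
$\cD$ at $O$. The multiplier ideal of the total space restricts to
$\cJ(g^{1/t})$ on a general fibre, and to an ideal containing
$\cJ(f^{1/t})$ on the special one \cite[9.5.35, 9.5.1]{Laz04}. Hence
$\ell(g)\le\ell(f)$.

By Riemann--Roch, for any cluster and any integers $b_p$, the ideal
$\pi_*\cO(\sum(1-b_p)E_p)$ has colength at most $\sum b_p(b_p-1)/2$.
Equality holds if the first direct image of this sheaf vanishes.

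Blowing up the singular points of $g$ gives a log resolution. So
$\cJ(g^{1/t})$ is such an ideal, with
$$b_p=\lfloor v_p/t\rfloor-\sum_{p\text{ prox.\ to }q}\lfloor v_q/t\rfloor
\ge\lfloor\nu_p/t\rfloor .$$
The first direct image is zero by local vanishing \cite[9.4.1]{Laz04}.
Thus $\ell(g)$ is at least the left hand side of the claim.

For $f$, blow up only the singular points with $\nu'_q\ge t$. The strict
transform then has multiplicity less than $t$ everywhere, so its
multiplier ideal with exponent $1/t$ is trivial \cite[9.5.13]{Laz04}. By
the birational transformation rule \cite[9.2.33]{Laz04}, $\cJ(f^{1/t})$
contains $\pi_*\cO(\sum(1-b_q)E_q)$, where
$$b_q=\lceil v'_q/t\rceil-\sum_{q\text{ prox.\ to }p}\lceil v'_p/t\rceil .$$
A point is proximate to at most two others, so
$-1\le\nu'_q/t-2<b_q\le\lceil\nu'_q/t\rceil$. Thus $\ell(f)$ is at most
the right hand side of the claim.
\end{proof}

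For quasi-homogeneous $\cD$ the necessary and the sufficient conditions
agree up to absolute constants, with no hypothesis on $\cD'$.

\begin{Cor}
Let $\cD'$ be any type, and let $2\le a\le b$. If $Q_{2a}(\cD')\ge64ab$,
then $\cD'\to\cT(a,b)$. If $\cD'\to\cT(a,b)$, then
$Q_{a/2}(\cD')\ge ab/8$.
\end{Cor}

\begin{proof}
For $\cT(a,b)$ we have $\sum\nu_p^2=ab$, so
$\sum(\nu_p+1)^2+12a^2\le16ab$. Since
$B\lfloor\nu'_q/B\rfloor\ge\nu'_q/2$ when $\nu'_q\ge B$, the first claim
follows from theorem \ref{suf1} with $B=2a$.

For the second, if $a\ge3$, apply proposition \ref{nec} with $t=a/2$.
There are $\lfloor b/a\rfloor$ vertices of multiplicity $a$, so the left
hand side is at least $b/(2a)$. The right hand side is at most
$Q_t(\cD')/t^2$, and the claim follows. If $a=2$, then
$Q_1(\cD')\ge2\delta(\cD')\ge2\lfloor b/2\rfloor\ge ab/8$.
\end{proof}

\begin{Rem}
Theorem \ref{main} is not an exact criterion: it says nothing when the
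ratio of the codimensions lies between $1-9/h$ and $1$. The linear
dependence on $m$ in (b) cannot be improved, since $\cT(m-1,b)$ has
arbitrarily large codimension and is adjacent to no type of multiplicity
$m$. We do not know whether $m^2$ can be replaced by $m$ in (a).
\end{Rem}

\end{document}
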